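\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bbQ{\overline{\mathbb{Q}}}
\def\bM{\mathbf{M}}
\def\bR{\mathbf{R}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\Aut{\mathrm{Aut}}
\def\tr{\mathrm{tr}}
\def\ol{\overline}

\begin{document}

\title{Absolute sets of local systems and algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Absolute set, rigid local system, algebraic torus, mapping class group.}

\begin{abstract}
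Budur, Lerer and Wang reduced the conjecture on absolute sets of cohomologically rigid local systems to Simpson's motivicity conjecture. We obtain this reduction for all rigid local systems on any smooth quasi-projective variety, and we determine the structure of their locus. Its closure is the image of finitely many algebraic tori under finite morphisms, and the absolute points are the images of the torsion points. Without rigidity the conjecture is false: on a very general hyperbolic curve other than the thrice-punctured line, the absolute points are not Zariski dense in any rank at least two. In rank two, density is the only part of the conjecture that fails for these curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex quasi-projective variety, and let $M_B(X,r)$ be the moduli space of semisimple local systems of rank $r$ on $X$. A local system $L$ corresponds to a regular algebraic flat connection. Transporting this connection by $\sigma\in\Aut(\bC)$ and taking flat sections gives a local system $L^\sigma$ on the conjugate variety $X^\sigma$. A subset $S\subset M_B(X,r)$ is {\it absolute} if every $S^\sigma$ is $\bbQ$-constructible, and {\it absolute closed} if every $S^\sigma$ is $\bbQ$-closed. These notions are due to Budur and Wang \cite{BW}, after Simpson \cite{S93}. In the form given by Budur, Lerer and Wang \cite{BLW}, the main conjecture about them is:

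\begin{conj}[Conjecture A for $M$]
Let $M\subset M_B(X,r)$ be absolute.
\begin{enumerate}
\item[A1.] The closure in $M$ of an absolute subset is absolute closed in $M$, and so are its irreducible components. Every absolute subset is a Boolean combination of absolute closed ones.
\item[A2.] The absolute points are Zariski dense in every absolute subset of $M$.
\item[A3.] A point of $M$ is absolute if and only if it is of geometric origin \cite[6.2.4]{BBD}.
\item[A4.] The closure in $M$ of a set of absolute points has a $\bbQ$-pseudo-isomorphism onto an absolute subset of some $M_B(X',r')$, under which the absolute points of the two sets correspond.
\end{enumerate}
\end{conj}

The conjecture holds in rank one \cite{BW}. The main theorem of \cite{BLW} concerns the cohomologically rigid local systems. It states that A1, A2 and A4 hold for them, and that A3 is equivalent to Simpson's conjecture for them.

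A simple local system is {\it rigid} if it is isolated among those with the same determinant and the same conjugacy classes at infinity. Rigid local systems need not be cohomologically rigid, even in rank two \cite{dJEG}. The constructibility of their locus $M_B^{rig}(X,r)$ is left open in \cite[Remark 6.3]{BLW}. Simpson conjectures that a rigid local system with torsion determinant and quasi-unipotent monodromy at infinity is of geometric origin. We remove the cohomological hypothesis:

\begin{thm}\label{thmRig}
The set $M_B^{rig}(X,r)$ is absolute and $\bQ$-constructible. A1, A2 and A4 hold for it and for its closure in $M_B(X,r)$. For $M_B^{rig}(X,r)$, A3 is equivalent to Simpson's conjecture in rank $r$ on $X$. In particular, Conjecture A holds for $M_B^{rig}(X,2)$.
\end{thm}

This comes from a structure theorem, which is new also for cohomologically rigid local systems. Let $\det\times mon$ be the map recording the determinant and the characteristic polynomials of the monodromy at infinity. It has finite fibers on $M_B^{rig}(X,r)$.

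\begin{thm}\label{thmTori}
Let $S\subset M_B(X,r)$ be an absolute set on which $\det\times mon$ has finite fibers. Then there are finitely many algebraic tori $T_j$ and finite morphisms $\phi_j:T_j\to M_B(X,r)$, defined over $\bbQ$, with
$$\ol S=\bigcup_j\phi_j(T_j),$$
such that the following are equivalent for $t\in T_j$:
\begin{enumerate}
\item $t$ is torsion;
\item $\phi_j(t)$ is an absolute point;
\item $\phi_j(t)$ has torsion determinant and quasi-unipotent monodromy at infinity.
\end{enumerate}
Moreover, A1, A2 and A4 hold for every absolute subset of $\ol S$.
\end{thm}

Thus traces on rigid local systems are Laurent polynomials, with neither branching nor poles. A consequence is the following uniformity.

\begin{thm}\label{thmCyc}
There are a number field $F$ and an integer $N>0$, depending only on $X$ and $r$, with the following property. If the determinant and the eigenvalues at infinity of $L\in M_B^{rig}(X,r)$ have order dividing $n$, then all traces of $L$ lie in $F(e^{2\pi i/nN})$.
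\end{thm}

Next we drop rigidity. Landesman and Litt \cite{LL1} showed that A2 and A3 cannot both hold for certain curves. We show that A2 is false by itself. Let $X$ be a hyperbolic curve of genus $g$ with $n$ punctures, and let $B_X$ be the smallest $\bbQ$-closed subvariety of $M_{g,n}$ containing the moduli point of $X$. Call $X$ {\it generic} if $B_X=M_{g,n}$. A very general curve is generic.

\begin{thm}\label{thmA2}
If $B_X$ is not complete and $r\ge2$, then the absolute points are not Zariski dense in $M_B(X,r)$. This applies to every generic $X$ with $(g,n)\ne(0,3)$, and to every $X$ of genus zero that cannot be defined over $\bbQ$.
\end{thm}

For $X=\bP^1\setminus\{0,1,\infty,t\}$ with $t$ transcendental and $r=2$, the general fibers of $\det\times mon$ are surfaces. So A2 can already fail when the finite fibers of Theorem \ref{thmTori} are replaced by surfaces.

By \cite[Theorem 1.5]{BLW}, Conjecture A holds for $M_B(\bP^1\setminus\{0,1,\infty\},2)$. We decide all four parts in rank two for every $(g,n)$.

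\begin{thm}\label{thmGen}
Let $X$ be a generic hyperbolic curve. Assume that $r=2$, or that $2\le r<\sqrt{g+1}$. Then A1, A3 and A4 hold for $M_B(X,r)$, and A2 holds if and only if $(g,n)=(0,3)$.
\end{thm}

We do not prove Simpson's conjecture, so A3 for rigid local systems remains open in general. We also leave open A4 for the full moduli space in general, and A2 for varieties defined over $\bbQ$.

The proof of Theorem \ref{thmTori} starts, as in \cite{BLW}, from the fact that the determinants and eigenvalues fill up torsion translates of tori. After ordering the eigenvalues, a component of $\ol S$ is generically finite over such a translate. On the de Rham side this cover is algebraic in the exponents, so its branching and its poles lie over a proper algebraic subset. On the Betti side, a hypersurface of a torus has Zariski dense preimage under the exponential map. Hence there is no branching and there are no poles. The holomorphic dependence of monodromy on exponents was used in a related way by Opdam \cite{O} for characters of Hecke algebras. For the punctured line, explicit parametrizations come from Katz's algorithm \cite{K}.

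We claim no novelty for A1. It is proved for simple local systems in \cite{BLW}, and Bakker, Brunebarbe and Tsimerman \cite{BBT} have since developed the theory of absolute sets for the whole Betti stack, identifying them with the bialgebraic sets. We include a short proof because we need a more precise statement.

For Theorems \ref{thmA2} and \ref{thmGen} we show that absolute points are quasi-unipotent along vanishing cycles. The rank two case also uses the theorem of Corlette and Simpson \cite{CS}, which was applied to finite braid group orbits in \cite{LLL}. In positive genus, A3 in rank two can alternatively be deduced from Lemma \ref{lemOrb} below and the classification in \cite{BGMW}. The range $r<\sqrt{g+1}$ rests on \cite{LL2}.

\section{Notation}

Schemes are identified with their sets of complex points. Closures are taken in the Zariski topology. The varieties $X$ and $Y$ are smooth, connected and quasi-projective. They come with smooth projective compactifications $\ol X$ and $\ol Y$ whose boundaries are simple normal crossing divisors. The boundary components of $\ol X$ are $D_1,\dots,D_s$. The locus of simple local systems is $M_B^s(X,r)$.

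We write $\bM$ for a finite product of Betti moduli spaces, and $q:\bR\to\bM$ for the quotient map from the product of the representation varieties. Conjugation is a bijection $\bM\to\bM^\sigma$, and absolute subsets of $\bM$ are defined as in the Introduction. For a single factor these are the absolute $\bbQ$-constructible sets of \cite{BW}, by \cite[Proposition 4.3]{BLW}. A subset $S$ of an absolute set $M$ is {\it absolute closed in $M$} if it is absolute and every $S^\sigma$ is closed in $M^\sigma$.

A {\it $\bbQ$-pseudo-morphism} is a map with $\bbQ$-constructible graph, and a {\it $\bbQ$-pseudo-isomorphism} is a bijective one. A {\it torsion coset} is a translate of a subtorus by a torsion point. We will use Laurent's theorem \cite{La}: the closure of a set of torsion points of a torus is a finite union of torsion cosets.

\section{Absolute sets}

Boolean operations, products and projections preserve absoluteness. Call a morphism {\it absolute} if its graph is absolute. Images and preimages of absolute sets under absolute morphisms are then absolute. Direct sums, tensor products, determinants and pullbacks define absolute morphisms. Local systems of geometric origin are absolute points \cite{BW}.

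\subsection{Rank one and monodromy at infinity}\label{subOne}

\begin{thm}[\cite{BW}, see {\cite[Theorem 4.11]{BLW}}]\label{thmBW}
An absolute closed subset of $M_B(Y,1)$ is a finite union of torsion cosets, and an absolute subset is a Boolean combination of torsion cosets. The absolute points are the torsion points.
\end{thm}

Let $G_Y$ be the group scheme of line bundles on $\ol Y$ with a flat logarithmic connection. The kernel of $G_Y\to{\rm Pic}(\ol Y)$ is the vector space of logarithmic $1$-forms on $\ol Y$. Monodromy defines a holomorphic homomorphism
$$e:G_Y\to M_B(Y,1),$$
which is surjective with discrete kernel.

We identify $M_B((\bC^*)^n,1)$ with $(\bC^*)^n$. Here conjugation is given by
$$\exp(2\pi i\alpha)^\sigma=\exp(2\pi i\,\sigma(\alpha)).$$
A torsion coset is the exponential of an affine subspace defined over $\bQ$. So in this case every torsion coset is absolute.

Computing with a Deligne extension shows that the Jordan form of $L^\sigma$ around $D_i^\sigma$ is obtained from that of $L$ around $D_i$ by replacing each eigenvalue $\lambda$ with $\lambda^\sigma$, in the sense just defined. Let
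\begin{equation}\label{eqMt}
\widetilde M\subset M_B(X,r)\times M_B(X\times(\bC^*)^{rs},1)
\end{equation}
be the set of triples formed by $L$, by $\det L$, and by an ordering of the eigenvalues of $L$ around each $D_i$. It is absolute closed, and it is finite and surjective over $M_B(X,r)$. By Theorem \ref{thmBW}, an absolute point therefore has torsion determinant and quasi-unipotent monodromy at infinity.

\subsection{Closures and irreducible components}

In this subsection $k\subset\bC$ is a countable algebraically closed field over which the varieties at hand are defined. We enlarge it when needed. The group $\Aut(\bC/k)$ acts on $\bM$. Call a subset {\it invariant} if it is stable under $\Aut(\bC/k)$ for some such $k$.

A complex point of an irreducible $k$-variety is {\it generic} if it lies on no proper closed $k$-subvariety. The generic points form one orbit of $\Aut(\bC/k)$, and their complement is meager in the Euclidean topology. The use of countability below goes back to \cite{S93}.

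\begin{lemma}\label{lemInv}
Absolute sets are invariant.
\end{lemma}

\begin{proof}
The conjugates of an absolute set $S$ under $\Aut(\bC/k)$ are $\bbQ$-constructible, so there are countably many. For each conjugate $S'\neq S$, choose a point lying in exactly one of $S$ and $S'$. Enlarge $k$ so that the connections attached to all these points are defined over $k$. An element of $\Aut(\bC/k)$ then fixes these points, so it cannot send $S$ to any $S'$.
\end{proof}

A {\it de Rham family} over a reduced scheme $P$ of finite type is an algebraic vector bundle on $\ol X\times P$ with a relative flat logarithmic connection, one for each factor of $\bM$. Monodromy gives a holomorphic map $\mu:P\to\bM$. The conjugate family gives a holomorphic map $\mu^\sigma:P^\sigma\to\bM^\sigma$, and
\begin{equation}\label{eqConj}
\mu^\sigma(p^\sigma)=\mu(p)^\sigma\qquad(p\in P).
\end{equation}

\begin{lemma}\label{lemLift}
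Let $\rho:\Omega\to\bR$ be a holomorphic map from a complex manifold. Locally on $\Omega$ one has $q\circ\rho=\mu\circ h$, for a de Rham family $\mu:P\to\bM$ and a holomorphic map $h$ to $P$.
\end{lemma}

\begin{proof}
It is enough to treat one factor. Fix $\omega\in\Omega$, and choose a branch of the logarithm near the finitely many eigenvalues at infinity of $\rho(\omega)$. Near $\omega$, functional calculus gives logarithms of the local monodromies. They are holomorphic in the parameter and compatible with conjugation of matrices, and they commute where the monodromies do. After shrinking $\Omega$, Deligne's construction \cite{D} thus gives a holomorphic vector bundle $E$ on $\ol X\times\Omega$ with a relative flat logarithmic connection and monodromy $\rho$.

Take $m\gg0$ and shrink $\Omega$ again. The direct image of $E(m)$ on $\Omega$ is then free, say of rank $N$, and generates $E(m)$. Let $P$ be the finite type scheme of locally free quotients of $\mathcal O_{\ol X}(-m)^N$ with the given Hilbert polynomial, equipped with a flat logarithmic connection. Its analytification represents the corresponding analytic functor, see \cite[\S5]{S94}. This gives $h$, which factors through $P_{red}$.
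\end{proof}

\begin{prop}\label{propComp}
Let $S\subset\bM$ be constructible and invariant, and let $Z$ be an irreducible component of $\ol S$.

(1) There is a de Rham family $\mu:V\to\bM$, with $V$ irreducible, whose image lies in $Z$ and contains a nonempty Euclidean open subset of $Z$.

(2) If $S^\sigma$ is constructible, then $Z^\sigma$ is an irreducible component of $\ol{S^\sigma}$.
\end{prop}

\begin{proof}
Choose an irreducible component of $q^{-1}(Z)$ dominating $Z$. It is closed and stable under change of frame, so it maps onto $Z$. Let $\Omega$ be a resolution of this component, and let $f:\Omega\to Z$ be the induced surjection. By Lemma \ref{lemLift}, $\Omega$ is covered by countably many connected open sets $\Omega_j$ on which $f=\mu_j\circ h_j$, for de Rham families $\mu_j:P_j\to\bM$. Choose $k$ so that these families are defined over $k$ and $S$ is stable under $\Aut(\bC/k)$.

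Let $V_j\subset P_j$ be the smallest closed $k$-subvariety containing $h_j(\Omega_j)$. It is irreducible. For $\omega\in\Omega_j$ outside a meager set, $h_j(\omega)$ is generic in $V_j$ and $f(\omega)\in S$. By (\ref{eqConj}), the image $O_j$ of the generic points of $V_j$ is the $\Aut(\bC/k)$-orbit of $f(\omega)$. Hence $O_j\subset S$, and $O_i=O_j$ whenever $\Omega_i$ meets $\Omega_j$. Since $\Omega$ is connected, all the $O_j$ are equal to one set $O$.

For $\sigma\in\Aut(\bC)$, let $Z_\sigma$ be the closure of $O^\sigma$. The conjugates of the generic points of $V_j$ are the generic points of $V_j^\sigma$ over $\sigma(k)$. These are dense in the Euclidean topology. So $Z_\sigma$ is the closure of $\mu_j^\sigma(V_j^\sigma)$ for every $j$. It is irreducible, because $V_j^\sigma$ is irreducible as an analytic space. Since $Z\subset\bigcup_j\mu_j(V_j)$, we get
\begin{equation}\label{eqIncl}
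Z^\sigma\subset Z_\sigma\subset\ol{S^\sigma}.
\end{equation}
For $\sigma=1$ this gives $Z_1=Z$. As $f(\Omega_j)$ contains a nonempty Euclidean open subset of $Z$, any $V_j$ satisfies (1).

For (2), let $Z'$ be a component of $\ol{S^\sigma}$ containing $Z_\sigma$. The set $S^\sigma$ is invariant, so (\ref{eqIncl}) applies to $S^\sigma$, $Z'$ and $\sigma^{-1}$. Thus $(Z')^{\sigma^{-1}}$ lies in an irreducible closed subset of $\ol S$. This subset contains $Z$, so it equals $Z$. Hence $Z^\sigma=Z'$.
\end{proof}

\begin{cor}\label{corA1}
A1 holds for every absolute $M\subset\bM$.
\end{cor}

\begin{proof}
Let $S\subset M$ be absolute. By Lemma \ref{lemInv} and Proposition \ref{propComp}, conjugation gives a bijection between the irreducible components of $\ol S$ and those of $\ol{S^\sigma}$. All of these are defined over $\bbQ$. So $\ol S$ and its components are absolute closed, and their intersections with $M$ are absolute closed in $M$. The assertion on Boolean combinations follows by induction on the dimension, applied to $\ol S\setminus S$.
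\end{proof}

\section{Toric sets}

\subsection{Absolute covers of tori}

We first record that hypersurfaces in a torus are very far from being algebraic on the de Rham side.

\begin{lemma}\label{lemDense}
Let $T\subset M_B(Y,1)$ be a subtorus such that the identity component $G$ of $e^{-1}(T)$ is an algebraic subgroup of $G_Y$. For every nonempty hypersurface $H\subset T$, the set $G\cap e^{-1}(H)$ is Zariski dense in $G$.
\end{lemma}

\begin{proof}
The kernel $W$ of $G\to{\rm Pic}(\ol Y)$ is an algebraic subgroup of a vector space, so it is a linear subspace. The quotient $G/W$ is an abelian variety.

The hypersurface $H$ has an equation $\sum_jc_j\xi_j=0$, with at least two terms, nonzero coefficients $c_j$, and distinct characters $\xi_j$ of $T$. On $W$ we have $\xi_j\circ e=\exp\circ\, l_j$ for linear forms $l_j$. If $l_i=l_j$, then $(\xi_i/\xi_j)\circ e$ descends to a holomorphic function on $G/W$. It is then constant, and $\xi_i=\xi_j$ because $e(G)=T$. So the $l_j$ are distinct, and we can choose $w\in W$ such that the numbers $l_j(w)$ are distinct.

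Let $g\in G$. On the line $g+\bC w$, the preimage of $H$ is the zero set of
$$z\mapsto\sum_jc_j\,\xi_j(e(g))\exp(z\,l_j(w)).$$
This function has infinitely many zeros. Otherwise, by Hadamard's theorem, it would be a polynomial times a single exponential, which is impossible with two distinct frequencies. So the closure of $G\cap e^{-1}(H)$ contains the line, and in particular it contains $g$.
\end{proof}

\begin{thm}\label{thmCover}
Let $Z\subset M_B(X,r)\times M_B(Y,1)$ be irreducible and absolute closed. Assume that its projection to $M_B(Y,1)$ has dimension $\dim Z$. Then there are an absolute subtorus $T\subset M_B(Y,1)$, a torsion point $\chi\in M_B(Y,1)$, an integer $N>0$, and an absolute morphism $\phi:T\to M_B(X,r)$ such that
$$Z=\{(\phi(t),\chi\,t^N)\mid t\in T\}.$$
\end{thm}

\begin{proof}
By Corollary \ref{corA1} and Theorem \ref{thmBW}, the closure of the projection of $Z$ is an absolute torsion coset $\chi T$. Multiplying by $\chi^{-1}$, we may assume $\chi=1$. Let $\pi:Z'\to T$ be the normalization of $T$ in the function field of $Z$. It is a finite morphism. The first projection gives a rational map $\psi:Z'\dashrightarrow M_B(X,r)$. Call a point of $Z'$ {\it good} if $\pi$ is \'etale and $\psi$ is regular at that point. We will show that all points are good.

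{\it Step 1: a de Rham model.} Let $G$ be the identity component of $e^{-1}(T)$. Then $e:G\to T$ is a Galois covering, with group $\Lambda=G\cap\ker e$. Take $\mu=(\mu_1,\mu_2):V\to Z$ as in Proposition \ref{propComp} (1). The rank one factor of this family is a morphism $a:V\to G_Y$ with $\mu_2=e\circ a$. After translating $a$ by an element of $\ker e$, we have $a(V)\subset G$.

The set $a(V)$ is constructible. It has dimension $\dim G$, since $\mu_2(V)$ contains a nonempty Euclidean open subset of $T$. So its closure is $G$. Thus $G$ is an algebraic subgroup and $a:V\to G$ is dominant. Replacing $V$ by an irreducible locally closed subvariety, we may assume that $a$ is a finite \'etale map onto a dense Zariski open set $U\subset G$. Then $e\circ a:V\to T$ is a local biholomorphism.

{\it Step 2: the model consists of good points.} Over a dense open subset of $T$, the varieties $Z$ and $Z'$ coincide. There $\mu$ is a holomorphic map to $Z'$ lifting $e\circ a$. Since $\pi$ is finite, the Riemann extension theorem extends it to a holomorphic lift $\mu':V\to Z'$.

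Let $z=\mu'(v)$. Composing $\mu'$ with a local inverse of $e\circ a$ gives a local holomorphic section of $\pi$ through $z$. The germ of $Z'$ at $z$ is normal, hence irreducible, so it equals the image of this section. Therefore $\pi$ is a local biholomorphism at $z$, and $\mu'$ is one at $v$. Near $z$, the rational map $\psi$ agrees with the holomorphic map $\mu_1\circ(\mu')^{-1}$, so it is regular at $z$. Hence every point of $\mu'(V)$ is good.

{\it Step 3: all points are good.} The analytic space $\widehat Z=Z'\times_TG$ is normal and finite over $G$. It has finitely many connected components, each irreducible and surjective onto $G$. The group $\Lambda$ permutes them transitively, because $\widehat Z/\Lambda=Z'$ is connected.

Let $\widehat Z_0$ be the component containing the image of $(\mu',a):V\to\widehat Z$. The part of $\widehat Z_0$ lying over $U$ is connected. The map from $V$ to this part is open by Step 2, and it is proper because $V$ is finite over $U$. So it is surjective.

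Choose a finite set $\Lambda_1\subset\Lambda$ with $\widehat Z=\bigcup_{\lambda\in\Lambda_1}(\widehat Z_0-\lambda)$, and put
$$U'=\bigcap_{\lambda\in\Lambda_1}(U-\lambda).$$
This is a dense Zariski open subset of $G$. Let $g\in U'$ and $z\in\pi^{-1}(e(g))$. For some $\lambda\in\Lambda_1$, the point $(z,g+\lambda)$ lies in $\widehat Z_0$, and it lies over $U$. Hence $z\in\mu'(V)$, and $z$ is good.

Suppose that some point of $Z'$ is not good. The branch locus of $\pi$ has pure codimension one, by the Zariski--Nagata theorem. So does the locus where $\psi$ is not regular, because $Z'$ is normal and $M_B(X,r)$ is affine. Thus $Z'$ contains a prime divisor without good points. Its image $H\subset T$ is a hypersurface with $e^{-1}(H)\cap U'=\emptyset$. This contradicts Lemma \ref{lemDense}.

{\it Step 4: conclusion.} Now $\pi$ is a connected finite \'etale cover of $T$. For some $N>0$, the $N$-th power map of $T$ factors as $T\to Z'\xrightarrow{\pi}T$. Let $\phi$ be the composition of $T\to Z'$ with $\psi$. The morphism $t\mapsto(\phi(t),t^N)$ is finite and has dense image in $Z$, so its image is $Z$. Finally, the set
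$$\{(L,t)\in M_B(X,r)\times T\mid (L,t^N)\in Z\}$$
is absolute closed of dimension $\dim T$, and the graph of $\phi$ is one of its irreducible components. By Corollary \ref{corA1}, $\phi$ is absolute.
\end{proof}

\begin{defn}
A {\it toric parametrization} is a finite morphism $\phi:T\to M_B(X,r)$, where $T$ is a finite disjoint union of absolute subtori $T_j\subset M_B(Y_j,1)$ and each $\phi|_{T_j}$ is absolute. An absolute set is {\it toric} if it lies in the image of a toric parametrization.
\end{defn}

\begin{cor}\label{corCrit}
Let $\widetilde S\subset M_B(X,r)\times M_B(Y,1)$ be absolute, with first projection $S$. Assume that the second projection has finite fibers on $\widetilde S$, and that the first projection is a finite morphism on the closure of $\widetilde S$. Then $\ol S$ is the image of a toric parametrization.
\end{cor}

\begin{proof}
By Corollary \ref{corA1}, Theorem \ref{thmCover} applies to each component $Z$ of the closure of $\widetilde S$. The resulting $\phi$ is the composition of the finite maps $T\to Z\to M_B(X,r)$. The images of these maps are closed, and their union is $\ol S$.
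\end{proof}

\begin{example}\label{exAb}
Let $p:X'\to X$ be a connected finite \'etale cover. Let $S$ be the set of $L\in M_B(X,r)$ such that $p^*L$ is a sum of local systems of rank one. Then $S$ is closed and toric. Indeed, put
$$\widetilde S=\{(L,\chi_1,\dots,\chi_r)\mid p^*L\simeq\chi_1\oplus\dots\oplus\chi_r\}\subset M_B(X,r)\times M_B((X')^r,1).$$
This set is absolute closed and finite over $M_B(X,r)$. Its second projection has finite fibers, since $L$ is a summand of the semisimple local system $p_*p^*L$. So Corollary \ref{corCrit} applies.
\end{example}

\subsection{The conjecture for toric sets}

The following lemma produces the pseudo-isomorphisms required in A4.

\begin{lemma}\label{lemA4}
Let $\phi:Q\to Z$ be a surjective $\bbQ$-pseudo-morphism with finite fibers, where $Q\subset(\bC^*)^n$ and $Z\subset M_B(X,r)$. Assume that $Q$ and $R=\{(t,t')\in Q^2\mid\phi(t)=\phi(t')\}$ are Boolean combinations of torsion cosets, and that $\phi(t)$ is absolute exactly when $t$ is torsion. Then $Z$ satisfies the conclusion of A4, with $X'=(\bC^*)^n$.
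\end{lemma}

\begin{proof}
View $t\in(\bC^*)^n$ as a rank one local system $\cL_t$ on $X'$. By \S\ref{subOne}, $Q$ and $R$ are then absolute. Let $d$ bound the cardinalities of the fibers of $\phi$, and put $m=d!$. Define
$$\iota:Z\to M_B(X',m),\qquad \iota(z)=\bigoplus_{t\in\phi^{-1}(z)}\cL_t^{\oplus\, m/|\phi^{-1}(z)|}.$$
This is an injective $\bbQ$-pseudo-morphism.

For $1\le j\le d$, let $Q_j\subset Q^j$ be the set of tuples that list a fiber of $\phi$ without repetition. It is obtained from $Q$ and $R$ by products, Boolean operations and projections, so it is absolute. The map $(t_1,\dots,t_j)\mapsto\bigoplus_i\cL_{t_i}^{\oplus m/j}$ is an absolute morphism with finite fibers. The union of the images of the $Q_j$ is $\iota(Z)$, which is therefore absolute. By Theorem \ref{thmBW}, $\iota(z)$ is an absolute point exactly when all points of $\phi^{-1}(z)$ are torsion, that is, exactly when $z$ is absolute.
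\end{proof}

\begin{thm}\label{thmToric}
Let $\phi:T\to M_B(X,r)$ be a toric parametrization. Then $\phi(t)$ is an absolute point if and only if $t$ is torsion. A1, A2 and A4 hold for every absolute $M\subset\phi(T)$.
\end{thm}

\begin{proof}
A torsion point is absolute, and so is its image. Conversely, the fiber over an absolute point is a finite absolute set, so it consists of torsion points by Theorem \ref{thmBW}.

(A1): This is Corollary \ref{corA1}.

(A2): If $S\subset M$ is absolute, then $\phi^{-1}(S)$ is a Boolean combination of torsion cosets. Its torsion points are dense in it, and their images are dense in $S$.

(A4): Let $Z$ be the closure in $M$ of a set $\Sigma$ of absolute points, and put
$$Q=\phi^{-1}(M)\cap\ol{\phi^{-1}(\Sigma)}.$$
Since $\phi$ is a closed map, $\phi(Q)=Z$. By Theorem \ref{thmBW} and Laurent's theorem, $Q$ is a Boolean combination of torsion cosets. The relation $\phi(t)=\phi(t')$ is absolute closed in each $T_i\times T_j$, so it is a finite union of torsion cosets. Now identify the $T_j$ with subtori of some $(\bC^*)^{n-1}$, and separate them in $(\bC^*)^n$ by distinct roots of unity in the last coordinate. Lemma \ref{lemA4} applies.
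\end{proof}

\begin{rmk}
The proof of A4 in \cite{BLW} uses \cite[Proposition 5.32 (2)]{BLW}, according to which the preimage of any torsion coset under the determinant and eigenvalue map is absolute. This needs a restriction when $H^1(\ol X,\bC)\ne0$. For an elliptic curve and $r=1$, a one-dimensional subtorus is not absolute \cite{S93}, although it is a closure of absolute points. The argument above covers such cosets.
\end{rmk}

\section{Rigid local systems}

For $L\in M_B^s(X,r)$, let $F(L)\subset M_B^s(X,r)$ be the set of local systems with the same determinant as $L$ and the same conjugacy class of monodromy around each $D_i$. By definition, $L$ is rigid if it is an isolated point of $F(L)$.

\begin{prop}\label{propRig}
The set $M_B^{rig}(X,r)$ is $\bQ$-constructible, $\det\times mon$ has finite fibers on it, and $M_B^{rig}(X,r)^\sigma=M_B^{rig}(X^\sigma,r)$ for all $\sigma$.
\end{prop}

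\begin{proof}
For $c\in\bZ^s$, let $M_c\subset M_B^s(X,r)$ be the locus where the centralizer of the monodromy around $D_i$ has dimension $c_i$ for all $i$. This is a finite partition into locally closed subsets defined over $\bQ$.

Consider the matrices with a given characteristic polynomial and a given centralizer dimension. They form finitely many conjugacy classes. Each class is closed among these matrices, since its boundary consists of classes of smaller dimension. So each class is also open among them. Therefore $L\in M_c$ is rigid if and only if it is isolated in its fiber of $(\det\times mon)|_{M_c}$. By Chevalley's semicontinuity theorem, such points form an open subset of $M_c$ defined over $\bQ$. Each fiber contains finitely many of them.

By \S\ref{subOne}, $F(L)^\sigma=F(L^\sigma)$. In particular $F(L)$ is invariant: take $k$ to be a field of definition of the connection attached to $L$. Now $L$ is rigid if and only if $\{L\}$ is an irreducible component of $\ol{F(L)}$. By Proposition \ref{propComp} (2), applied to $\sigma$ and to $\sigma^{-1}$, this holds for $L$ if and only if it holds for $L^\sigma$.
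\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTori}]
Let $\widetilde S$ be the preimage of $S$ in the set $\widetilde M$ of (\ref{eqMt}). It satisfies the hypotheses of Corollary \ref{corCrit}, so $\ol S$ is the image of a toric parametrization $(\phi_j)$. The $\phi_j$ are defined over $\bbQ$ because their graphs are. By construction,
\begin{equation}\label{eqMon}
\big(\det\phi_j(t),\ \text{eigenvalues of $\phi_j(t)$ at infinity}\big)=\chi_j\,t^{N_j}
\end{equation}
for a suitable ordering of the eigenvalues, with $\chi_j$ torsion and $N_j>0$. This gives the equivalence of (1) and (3). The remaining assertions follow from Theorem \ref{thmToric}.
\end{proof}

In rank two we use the theorem of Corlette and Simpson \cite{CS} in the following form. A rigid representation with Zariski dense image in ${\rm SL}_2(\bC)$ and quasi-unipotent monodromy at infinity is of geometric origin. Indeed, by \cite[Theorem 2]{CS} it comes from a polydisk Shimura stack or from an orbicurve, and in the second case rigidity makes it hypergeometric.

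\begin{lemma}\label{lemCS}
An absolute point $L$ of $M_B^{rig}(X,2)$ is of geometric origin.
\end{lemma}

\begin{proof}
Suppose first that the monodromy is virtually abelian. Then $L$ splits on a finite \'etale cover into absolute local systems of rank one. So it has finite monodromy, by Theorem \ref{thmBW}.

Suppose that it is not. By Kummer theory, $\det L$ has a torsion square root $\chi$ on a dense open set $X^\circ\subset X$. The local system $L|_{X^\circ}\otimes\chi^{-1}$ has Zariski dense monodromy in ${\rm SL}_2(\bC)$. It is absolute, hence quasi-unipotent at infinity. It is also rigid. Indeed, a deformation with fixed determinant and conjugacy classes, once tensored with $\chi$, has trivial monodromy around the divisors in $X\setminus X^\circ$, so it is a deformation of $L$ inside $F(L)$. By \cite{CS} it is of geometric origin, and so is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRig}]
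By Proposition \ref{propRig}, the set $M_B^{rig}(X,r)$ is absolute and $\bQ$-constructible, and Theorem \ref{thmTori} applies to it. This gives A1, A2 and A4. It also shows that a rigid local system is absolute exactly when it has torsion determinant and quasi-unipotent monodromy at infinity. Since local systems of geometric origin are absolute, A3 is equivalent to Simpson's conjecture. The case $r=2$ is Lemma \ref{lemCS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCyc}]
Apply Theorem \ref{thmTori} to $M_B^{rig}(X,r)$. Let $F$ be a number field over which all the $\phi_j$ are defined. The traces of $\phi_j(t)$ are Laurent polynomials in $t$ with coefficients in $F$. Let $N$ be a common multiple of the numbers $N_j\cdot{\rm ord}(\chi_j)$. If $L=\phi_j(t)$ is as in the statement, then (\ref{eqMon}) gives $t^{nN}=1$.
\end{proof}

\section{Curves with transcendental moduli}

In this section $X$ is a hyperbolic curve of genus $g$ with $n$ punctures. Choose a smooth irreducible variety $B$ over $\bbQ$, and a family $\cX\to B$ of punctured curves over $\bbQ$ with ordered punctures, such that $X$ is the fiber over a generic complex point $b_0$. Then $B$ dominates $B_X$. Let $\Gamma$ be the image of $\pi_1(B,b_0)$ in the mapping class group of $X$. If $X$ is generic, then $\Gamma$ has finite index.

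\subsection{Vanishing cycles}

\begin{lemma}\label{lemOrb}
An absolute point $L\in M_B(X,r)$ has finite $\Gamma$-orbit.
\end{lemma}

\begin{proof}
Spread out a Deligne extension of $L$. This gives a dominant morphism $B'\to B$ of smooth irreducible $\bbQ$-varieties and a relative connection on $\cX\times_BB'$, whose monodromy at a generic point over $b_0$ is $L$. At any other generic point of $B'$, the monodromy is $L^\sigma$ for some $\sigma\in\Aut(\bC/\bbQ)$, so it has algebraic traces.

The trace along a given loop of $X$ is a holomorphic function on the universal cover of $B'$. Outside a meager set it takes countably many values, so it is constant by Baire's theorem. Hence $\pi_1(B')$ fixes $L$. Its image in $\pi_1(B)$ has finite index.
\end{proof}

A {\it positive multitwist} is a product $\tau=\prod_i\tau_{a_i}^{n_i}$ of Dehn twists, with all $n_i>0$, along a nonempty set of disjoint essential non-peripheral simple closed curves $a_i$. The next proof is a nonabelian version of the negativity of the intersection form on a degenerate fiber.

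\begin{lemma}\label{lemTwist}
Let $L\in M_B(X,r)$ be quasi-unipotent around the punctures and fixed by a positive multitwist $\tau$. Then $L$ is quasi-unipotent along each $a_i$.
\end{lemma}

\begin{proof}
Fix a homomorphism $\nu:\bC^*\to\bQ$. For commuting invertible matrices $u$ and $m$, put
$$\langle u,m\rangle=\sum_j\nu(u_j)\,\nu(m_j),$$
where $(u_j,m_j)$ runs over the joint eigenvalues, with multiplicity.

Represent $\tau$ by a homeomorphism supported in disjoint annuli around the $a_i$, and let $X_v$ be the components of the complement of the annuli. An isomorphism $\tau^*L\simeq L$ restricts to an automorphism $u_v$ of $L|_{X_v}$. Let $m_c$ be the monodromy along an oriented boundary circle $c$ of $X_v$. Each generalized eigenspace of $u_v$ is a local system on $X_v$. The product of its determinants along all boundary circles and punctures is $1$, and the punctures contribute roots of unity. Therefore
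\begin{equation}\label{eqBal}
\sum_{c\subset\partial X_v}\langle u_v,m_c\rangle=0 .
\end{equation}

Let $c\subset X_v$ and $c'\subset X_{v'}$ be the two boundary circles of the annulus around $a_i$. Parallel transport across the annulus gives
$$m_{c'}=m_c^{-1},\qquad u_{v'}=u_v\,m_c^{\epsilon n_i},$$
where the sign $\epsilon$ depends only on conventions and is the same for all $i$. So $c$ and $c'$ together contribute $-\epsilon n_i\langle m_c,m_c\rangle$ to the sum of (\ref{eqBal}) over all $v$. The numbers $\langle m_c,m_c\rangle$ are sums of squares, so they all vanish. Thus $\nu$ kills every eigenvalue of every $m_c$. Since $\nu$ is arbitrary, these eigenvalues are roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA2}]
Since $B_X$ is not complete, there is a smooth algebraic curve mapping to $B$ along which the family degenerates to a singular stable curve. By stable reduction, $\Gamma$ contains a positive multitwist $\tau=\prod_i\tau_{a_i}^{n_i}$. The monodromy group of a non-isotrivial family over an algebraic curve preserves no nonempty system of disjoint essential non-peripheral curves \cite{Sh}. So the $\Gamma$-orbit of $a_1$ contains a curve $b$ with $i(a_1,b)>0$, where $i$ is the geometric intersection number.

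Put $b_j=\tau^j(b)$ for $j\in\bZ$. Each $b_j$ is one of the curves of a positive multitwist in $\Gamma$. By Lemma \ref{lemOrb}, a power of that multitwist fixes any given absolute point. By Lemma \ref{lemTwist}, every absolute point is quasi-unipotent along all the $b_j$.

Suppose that the absolute points are dense in $M_B(X,r)$. Fix $m>\dim M_B(X,r)$. Let $W\subset M_B(X,r)\times(\bC^*)^m$ be the set of $(L,\lambda_1,\dots,\lambda_m)$ such that $\lambda_j$ is an eigenvalue of $L$ along $b_j$. The map $W\to M_B(X,r)$ is finite and flat, hence open. So the preimage of the set of absolute points is dense in $W$. By Laurent's theorem, the image of $W$ in $(\bC^*)^m$ lies in finitely many torsion cosets of dimension less than $m$. Thus there is a finite set of nonzero vectors $c\in\bZ^m$ such that every point of $W$ satisfies one of the relations $\prod_j\lambda_j^{c_j}=1$.

Let $h$ be a point of the Teichm\"uller space of $X$. Lift its holonomy to ${\rm SL}_2(\mathbb R)$, and add a trivial summand of rank $r-2$. The resulting local system has the eigenvalue $\pm\exp(\ell_h(b_j)/2)$ along $b_j$, where $\ell_h$ is hyperbolic length. So one of the relations
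$$\sum_{j=1}^mc_j\,\ell_h(b_j)=0$$
holds at $h$. Length functions are real analytic and Teichm\"uller space is connected, so a single relation holds for all $h$. Fix $h$, and apply this relation to all translates of $h$ by powers of $\tau$. We find that $f(j)=\ell_h(b_j)$ satisfies a nontrivial linear recurrence on $\bZ$. Hence
$$f(j)=\sum_\alpha p_\alpha(j)\,z_\alpha^{\,j}$$
with nonzero polynomials $p_\alpha$ and distinct $z_\alpha\in\bC^*$.

The curve $b_j$ is obtained from $b$ by inserting $O(|j|)$ copies of the $a_i$, so $f(j)=O(|j|)$ as $j\to\pm\infty$. This forces $|z_\alpha|=1$ and $\deg p_\alpha\le1$. Consequently, the Ces\`aro means of $f(j)/j$ have the same limit for $j\to+\infty$ as for $j\to-\infty$. On the other hand,
$$i(b_j,b)=|j|\sum_in_i\,i(a_i,b)^2$$
by \cite[Proposition 3.4]{FM}. The collar lemma for $b$ then gives $f(j)\ge\kappa|j|$ for some $\kappa>0$. So the first limit is positive and the second is negative, a contradiction.

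The last assertion of the theorem holds because $M_{g,n}$ is not complete for $(g,n)\neq(0,3)$, and $M_{0,n}$ is affine.
\end{proof}

\subsection{Generic curves}

From now on, simple closed curves include those around the punctures. We recall a classical fact: for suitable simple closed curves $c_1,\dots,c_m$, the traces and determinants along them define a closed embedding over $\bQ$
\begin{equation}\label{eqEmb}
M_B(X,2)\hookrightarrow(\bC\times\bC^*)^m.
\end{equation}
Indeed, the coordinate ring is generated by finitely many traces. Split a loop at a self-intersection as $\alpha\beta$. The loops $\alpha$, $\beta$ and $\alpha\beta^{-1}$ have fewer self-intersections, and
$$\tr(\alpha\beta)=\tr(\alpha)\tr(\beta)-\det(\beta)\tr(\alpha\beta^{-1}).$$
Since simple closed curves generate $H_1(X,\bZ)$, the claim follows by induction.

\begin{prop}\label{propTwo}
Let $X$ be generic and $L\in M_B(X,2)$. The following are equivalent:
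\begin{enumerate}
\item $L$ is absolute;
\item $L$ is quasi-unipotent along every simple closed curve;
\item $L$ is of geometric origin.
\end{enumerate}
\end{prop}

\begin{proof}
We know that (3) implies (1). Since $\Gamma$ has finite index, (1) implies (2) by \S\ref{subOne} and Lemmas \ref{lemOrb} and \ref{lemTwist}.

Assume (2). If $L$ is not simple, it is a sum of torsion characters and (3) holds. So let $L$ be simple. Its determinant is torsion and $H_1(X,\bZ)$ is free. After twisting by a torsion character, we may assume that $\det L$ is trivial.

By (\ref{eqEmb}), the traces of $L$ lie in a number field. Its eigenvalues along simple closed curves are roots of unity of bounded degree, so they take finitely many values. The mapping class group permutes the simple closed curves. By (\ref{eqEmb}) again, $L$ has finite orbit.

Replace $B$ by a connected affine \'etale neighborhood of $b_0$ such that $\pi_1(B)$ fixes $L$ and $\cX\to B$ has a section. Then $\pi_1(\cX)=\pi_1(X)\rtimes\pi_1(B)$. By Schur's lemma, the intertwiners define a homomorphism $\pi_1(B)\to{\rm PGL}_2(\bC)$. The obstruction to lifting it to ${\rm SL}_2(\bC)$ lies in $H^2(B,\bZ/2)$, so it vanishes on a further \'etale neighborhood of $b_0$. We may therefore assume that $L$ extends to a local system $\cL$ on $\cX$ with trivial determinant.

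Let $N\subset M_B(\cX,2)$ be the set of local systems with trivial determinant and with the same eigenvalues as $L$ around the punctures of $X$. These eigenvalues are roots of unity, attached to boundary divisors of $\cX$, so $N$ is absolute closed. The restriction to $X$ of a point of $N$ is fixed by a finite index subgroup of the mapping class group. By Lemma \ref{lemTwist} it satisfies (2). Only countably many points satisfy (2), by (\ref{eqEmb}). So the restriction morphism $N\to M_B(X,2)$ has finite image. Its fiber over $L$ is finite, since two extensions of $L$ with trivial determinant differ by a character $\pi_1(B)\to\{\pm1\}$.

Thus $\cL$ is an isolated point of $N$. It is absolute by Corollary \ref{corA1}, and it is rigid because $F(\cL)\subset N$. By Lemma \ref{lemCS} it is of geometric origin, and so is its restriction $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGen}]
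A1 is Corollary \ref{corA1}. If $(g,n)\ne(0,3)$, then A2 fails by Theorem \ref{thmA2}. If $(g,n)=(0,3)$, then $r=2$ and A2 holds by \cite[Theorem 1.5]{BLW}. It remains to prove A3 and A4.

Let $r=2$. Then A3 is Proposition \ref{propTwo}. For A4, let $W\subset(\bC^*)^{2m}$ be the preimage of the closed set (\ref{eqEmb}) under the map from ordered eigenvalues to traces and determinants. The induced map $\phi:W\to M_B(X,2)$ is finite and surjective. Its fibers are the orbits of the group $(\bZ/2)^m$ that exchanges the eigenvalues. Let $\Sigma$ be a set of absolute points, and put $Q=\ol{\phi^{-1}(\Sigma)}$. Then $\phi(Q)=\ol\Sigma$. By Proposition \ref{propTwo} and Laurent's theorem, $Q$ is a finite union of torsion cosets, and hence so is the relation $\phi(t)=\phi(t')$ on $Q$. If $\phi(t)$ is absolute, then $t$ is torsion.

Conversely, let $t\in Q$ be torsion, and let $c$ be any simple closed curve. Repeating the construction with $c_1,\dots,c_m,c$ gives a finite union of torsion cosets $Q'\subset(\bC^*)^{2m+2}$, whose projection to $Q$ is finite and surjective. Let $t'\in Q'$ lie over $t$. It belongs to a torsion coset on which the projection has finite fibers, so it is torsion. Hence $\phi(t)$ is quasi-unipotent along $c$. By Proposition \ref{propTwo}, $\phi(t)$ is absolute. Lemma \ref{lemA4} now gives A4.

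Let $r<\sqrt{g+1}$. In this range, a representation with finite mapping class group orbit has finite image \cite[Theorem 1.2.1]{LL2}. By Lemma \ref{lemOrb}, the absolute points are then exactly the local systems with finite monodromy, which proves A3. By Jordan's theorem, all of these become sums of rank one local systems on a single finite \'etale cover of $X$. So they lie in a closed toric set, by Example \ref{exAb}, and A4 follows from Theorem \ref{thmToric}.
\end{proof}

\begin{thebibliography}{BGMW}

\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe, J. Tsimerman, {\it The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms.} arXiv:2408.16441.

\bibitem[BBD]{BBD} A.A. Beilinson, J. Bernstein, P. Deligne, {\it Faisceaux pervers.} Ast\'erisque 100 (1982).

\bibitem[BGMW]{BGMW} I. Biswas, S. Gupta, M. Mj, J.P. Whang, {\it Surface group representations in ${\rm SL}_2(\bC)$ with finite mapping class orbits.} Geom. Topol. 26 (2022) 679--719.

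\bibitem[BLW]{BLW} N. Budur, L.A. Lerer, H. Wang, {\it Absolute sets of rigid local systems.} arXiv:2104.00168.

\bibitem[BW]{BW} N. Budur, B. Wang, {\it Absolute sets and the Decomposition Theorem.} Ann. Sci. \'Ecole Norm. Sup. 53 (2020) 469--536.

\bibitem[CS]{CS} K. Corlette, C. Simpson, {\it On the classification of rank-two representations of quasiprojective fundamental groups.} Compos. Math. 144 (2008) 1271--1331.

\bibitem[dJEG]{dJEG} J. de Jong, H. Esnault, M. Groechenig, {\it Rigid non-cohomologically rigid local systems.} arXiv:2206.03590.

\bibitem[D]{D} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers.} Lecture Notes in Mathematics 163, Springer, 1970.

\bibitem[FM]{FM} B. Farb, D. Margalit, {\it A primer on mapping class groups.} Princeton University Press, 2012.

\bibitem[K]{K} N.M. Katz, {\it Rigid local systems.} Annals of Mathematics Studies 139, Princeton University Press, 1996.

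\bibitem[LLL]{LLL} Y.H.J. Lam, A. Landesman, D. Litt, {\it Finite braid group orbits on ${\rm SL}_2$-character varieties.} arXiv:2308.01376.

\bibitem[LL1]{LL1} A. Landesman, D. Litt, {\it Geometric local systems on very general curves and isomonodromy.} J. Amer. Math. Soc. 37 (2024) 683--729.

\bibitem[LL2]{LL2} A. Landesman, D. Litt, {\it Canonical representations of surface groups.} Ann. of Math. 199 (2024) 823--897.

\bibitem[La]{La} M. Laurent, {\it \'Equations diophantiennes exponentielles.} Invent. Math. 78 (1984) 299--327.

\bibitem[O]{O} E.M. Opdam, {\it A remark on the irreducible characters and fake degrees of finite real reflection groups.} Invent. Math. 120 (1995) 447--454.

\bibitem[Sh]{Sh} H. Shiga, {\it On monodromies of holomorphic families of Riemann surfaces and modular transformations.} Math. Proc. Cambridge Philos. Soc. 122 (1997) 541--549.

\bibitem[S1]{S93} C. Simpson, {\it Subspaces of moduli spaces of rank one local systems.} Ann. Sci. \'Ecole Norm. Sup. 26 (1993) 361--401.

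\bibitem[S2]{S94} C. Simpson, {\it Moduli of representations of the fundamental group of a smooth projective variety I.} Inst. Hautes \'Etudes Sci. Publ. Math. 79 (1994) 47--129.

\end{thebibliography}

\end{document}
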